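\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\wG}{\widetilde{G}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{document}

\title[Equations for pseudo-reductive groups]{Equations for pseudo-reductive groups with non-reduced root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

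\begin{abstract}
We give a short proof of the existence of the pseudo-split absolutely pseudo-simple groups of minimal type with root system $BC_n$. They are generated by explicit matrices, and their structure is read off from equations that these matrices satisfy. We also show directly that there are no other such groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field. A smooth connected affine $k$-group is \emph{pseudo-reductive} if it has no non-trivial smooth connected unipotent normal $k$-subgroup. When $k$ is imperfect of characteristic $2$, the root system of such a group need not be reduced. The basic examples are the pseudo-split absolutely pseudo-simple groups of minimal type with root system $BC_n$, which Conrad, Gabber and Prasad constructed by means of birational group laws and classified in \cite[\S9.8]{CGP15}.

Bate, R\"ohrle, Sercombe and Stewart \cite{BRSS24} found a more concrete construction, generating the groups from prescribed root groups inside a Weil restriction of $\Ga^{2n}\rtimes\Sp_{2n}$. The difficulty is then to show that the root groups of the result are no larger than the prescribed ones. They do this by collecting commutators, building a $(B,N)$-pair and comparing its big cell with that of its Zariski closure; the process is repeated for an extra family in rank $2$. A variant in their appendix uses the generation theorem \cite[Thm.~C.2.29]{CGP15} to reduce to a similar argument in rank $1$.

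The aim of this note is to remove that difficulty. We keep the generators of \cite{BRSS24} and observe that they preserve a quadratic form modulo a subspace of a field. The generators of the extra family also preserve a subspace of an exterior square. These conditions define a closed subgroup scheme, whose root groups can be seen at a glance to be the prescribed ones. The existence theorem follows in all ranks at once, with no commutator formulas, $(B,N)$-pairs, Bruhat decompositions or generation theorem.

Both conditions have classical origins. Preserving a quadratic form modulo an additive subgroup is the definition of Bak's groups \cite{Bak81}, \cite[\S2]{BS15}, which Petrov extended to odd dimensions \cite{Pet05}. The rank $2$ condition is suggested by the description of Tits's mixed groups of type $B$ as orthogonal groups \cite[\S10.3]{Tit74}. Our contribution is to impose these conditions on group schemes over $k$ and use them to bound the root groups.

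Section \ref{setup} fixes notation. Section \ref{defng} proves the existence theorem, Theorem \ref{main}, and checks that our groups are those of \cite{BRSS24}. In Section \ref{converse} we prove that the list is complete. That direction is quoted from \cite[Thm.~9.8.6]{CGP15} in \cite{BRSS24}, and is not needed for existence; we include it so that nothing here depends on the earlier classification. We do not revisit the dimension formula for irreducible modules in \cite[\S4]{BRSS24}.

\section{Set-up}\label{setup}

\subsection{Generalities}
A $k$-group is an affine group scheme of finite type over $k$. Subgroups are closed, and kernels, centralisers and intersections are scheme-theoretic. We write $k_s\subseteq\bar k$ for separable and algebraic closures. For a finite-dimensional $k$-space $S$, the vector group $\ul S$ is given on $k$-algebras $A$ by $\ul S(A)=A\otimes_kS$.

Let $X$ be a pseudo-reductive $k$-group. It is \emph{pseudo-split} if it has a split maximal torus, and \emph{absolutely pseudo-simple} if $X_{k_s}$ is non-commutative and has no smooth connected normal subgroups other than $1$ and itself. A \emph{Levi subgroup} is a $k$-subgroup $L$ with $X_{\bar k}=\RR_u(X_{\bar k})\rtimes L_{\bar k}$. The minimal field of definition $K$ of $\RR_u(X_{\bar k})$ is finite and purely inseparable over $k$, and the map from $X_K$ to its maximal reductive quotient corresponds to a homomorphism $i_X:X\to\R_{K/k}(X_K^{\mathrm{red}})$. One says that $X$ is of \emph{minimal type} if $\ker i_X$ meets a Cartan subgroup trivially.

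We use the following standard facts.
\begin{itemize}
\item[(S1)] The $k_s$-points of a smooth $k$-group are dense. A subgroup generated by smooth connected subgroups is smooth and connected.
\item[(S2)] Let $K/k$ be finite and purely inseparable, and $L$ a connected reductive $k$-group. Then $\R_{K/k}(L_K)$ is smooth, connected and contains $L$. The natural map $\R_{K/k}(L_K)_K\to L_K$ is the identity on $L_K$ and has unipotent kernel \cite[\S A.5]{CGP15}.
\item[(S3)] Let $D$ be a split torus in a $k$-group $X$, and $a\neq0$ a character of $D$. Let $X_{(a)}$ be the subgroup of points which centralise $(\ker a)^0_{\mathrm{red}}$ and are contracted to $1$ by a cocharacter of $D$ pairing positively with $a$. By definition, $Y_{(a)}=Y\cap X_{(a)}$ for any subgroup $Y\supseteq D$. If $X$ is smooth and connected then so are $Z_X(D)$ and $X_{(a)}$. Their Lie algebras are, respectively, the zero weight space and the sum of the weight spaces for the positive rational multiples of $a$ \cite[\S2.1, Lem.~2.3.3]{CGP15}.
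\end{itemize}
When $D$ is a maximal torus and $a$ is a non-divisible root, $X_{(a)}$ is the \emph{root group} of $a$.

\subsection{The ambient group}\label{ambient}
Suppose that $k$ has characteristic $2$, and let $n\geq1$. Index coordinates by $\pm1,\dots,\pm n$, and write $e_i$, $f_i$ and $e_{ij}$ for the unit columns, unit rows and matrix units. Let
\[q(w)=w_1w_{-1}+\dots+w_nw_{-n},\]
and let $L=\Sp_{2n}$ be the group of its polar form. The diagonal torus $D$ of $L$ acts on $e_i$ by a character $\e_i$, with $\e_{-i}=-\e_i$. The root system $\Phi$ of type $BC_n$ consists of the \emph{very short} roots $\e_i$, the \emph{short} roots $\e_i-\e_j$ ($j\neq\pm i$) and the \emph{long} roots $2\e_i$. The short and long roots are those of $L$, with root elements
\[x_{\e_i-\e_j}(t)=1+t(e_{ij}+e_{-j,-i}),\qquad x_{2\e_i}(t)=1+te_{i,-i}.\]

Let $K/k$ be finite and purely inseparable, and let $V$ be a non-zero finite-dimensional $K$-subspace of $K^{1/2}$. Put $\LL=\R_{K/k}(L_K)$ and $C=\R_{K/k}(D_K)$. Let $\PP=\ul V^{2n}\rtimes\LL$ be the smooth connected $k$-group of matrices
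\[(g,v):=\begin{pmatrix}g&0\\ v&1\end{pmatrix},\qquad g\in L(A\otimes_kK),\quad v\in(A\otimes_kV)^{2n}.\]
Thus $(g,v)(h,u)=(gh,vh+u)$. We identify $g$ with $(g,0)$ and write $\pi:\PP\to\LL$ for the projection. Squaring maps $A\otimes_kV$ additively into $A\otimes_kK$, so there is an embedding of $k$-groups
\[y_i:\ul V\times\ul K\to\PP,\qquad y_i(u,t)=\bigl(x_{2\e_i}(u^2+t),\,uf_{-i}\bigr).\]
The torus $D$ acts on $u$ with weight $\e_i$ and on $t$ with weight $2\e_i$. The non-zero weights of $D$ on $\Lie(\PP)$ form $\Phi$, and comparing Lie algebras in (S3) gives
\begin{equation}\label{Proots}
Z_\PP(D)=C,\qquad \PP_{(a)}=x_a(\ul K)\ \ (a\text{ short}),\qquad \PP_{(\e_i)}=y_i(\ul V\times\ul K).
\end{equation}

\section{Definition of \texorpdfstring{$G$}{G}}\label{defng}

The groups depend on the following data, taken from \cite[Defn.~3.1, Prop.~3.12]{BRSS24}. For $S\subseteq K$, let $k\langle S\rangle$ be the field generated over $k$ by the ratios of non-zero elements of $S$.

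\begin{defn}\label{data}
A \emph{datum of rank $n$} is a tuple $(K/k,V^{(2)},V',V'')$, with $K/k$ a finite purely inseparable extension in characteristic $2$, such that:
\begin{enumerate}
\item $V^{(2)}$ is a non-zero finite-dimensional $K^2$-subspace of $K$, $V'$ is a non-zero $kK^2$-subspace of $K$, and $V^{(2)}\cap V'=0$;
\item writing $V_0=V^{(2)}\oplus V'$ and $K_0=k\langle V_0\rangle$, the set $V''$ is a $K_0$-subspace of $K$ with $k\langle V''\rangle=K$;
\item $V''=K$ unless $n=2$, and $K_0=K$ if $n=1$.
\end{enumerate}
The datum is \emph{normalised} if $1\in V'$ and $1\in V''$.
\end{defn}

Condition (i) forces $K\neq k$. Any datum can be normalised by multiplying $V^{(2)}$ and $V'$ by one scalar and $V''$ by another, and Lemma \ref{same} shows that this loses nothing. So fix a normalised datum. Then $K_0$ contains $V_0$ and $kK^2$. Form $\PP$ from the $K$-space $V=\{u\in K^{1/2}\mid u^2\in V^{(2)}\}$.

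\begin{defn}
Put $U_a=x_a(\ul{V''})$ for $a$ short, and $U_{\e_i}=y_i(\ul V\times\ul{V'})$. Let $G$ be the subgroup of $\PP$ generated by all of these. If $V''=K$, let $\wG$ be the subgroup generated by $G$ and $C$.
\end{defn}

\begin{theorem}\label{main}
Let $X$ be $G$, or $\wG$ when this is defined.
\begin{enumerate}
\item $X$ is smooth and connected, with split maximal torus $D$, Cartan subgroup $X\cap C$, root system $BC_n$ and root groups $X_{(a)}=U_a$. In particular, the very short, short and long root spaces are $V$, $V''$ and $V'$.
\item $L$ is a Levi subgroup of $X$, and the minimal field of definition of $\RR_u(X_{\bar k})$ is $K$.
\item $X$ is pseudo-reductive of minimal type, and $i_X=\pi|_X$.
\item $G$ is absolutely pseudo-simple. If $V''=K$ then $G=\D(\wG)$.
\end{enumerate}
\end{theorem}

Everything will follow from one lemma.

\begin{lemma}\label{key}
There is a subgroup scheme $H$ of $\PP$, containing $C$ if $V''=K$, such that:
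\begin{enumerate}
\item $H\cap\PP_{(a)}=U_a$ for every non-divisible $a\in\Phi$;
\item $\pi$ is injective on $H(k_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a point $g$ of $L$, let $c(g)$ be the row with entries $c(g)_j=q(ge_j)$. The quadratic forms $q\circ g$ and $q$ have the same polar form, so
\[q(gw)=q(w)+\sum_jc(g)_jw_j^2.\]
Taking $w=he_l$ gives $c(gh)=c(g)h^{(2)}+c(h)$, where the superscript means that every entry is squared. Hence the morphism $\delta:\PP\to\ul K^{2n}$ defined by $\delta(g,v)=c(g)+v^{(2)}$ satisfies
\[\delta\bigl((g,v)(h,u)\bigr)=\delta(g,v)\,h^{(2)}+\delta(h,u).\]
The entries of $h^{(2)}$ lie in $A\otimes_kkK^2$, and $V'$ is a $kK^2$-space. Therefore
\[H_1:=\delta^{-1}\bigl(\ul{V'}^{\,2n}\bigr)\]
is a subgroup scheme of $\PP$. Now $\delta$ vanishes on $C$ and on $x_a(\ul K)$ for $a$ short, while $\delta(y_i(u,t))=tf_{-i}$. By \eqref{Proots}, if $V''=K$ then $H:=H_1$ contains $C$ and satisfies (i).

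Suppose that $V''\neq K$, so that $n=2$. The group $\PP$ acts through $\pi$ on $\bigwedge^2_K(K^4)$, viewed as a $k$-space. Let $H_2$ be the stabiliser of the $k$-subspace
\[\Lambda=V''\omega+\sum_{j\neq\pm i}K_0\,e_i\wedge e_j,\qquad\text{where }\omega=e_1\wedge e_{-1}+e_2\wedge e_{-2}.\]
All root elements of $\LL$ fix $\omega$. They also fix the four vectors $e_i\wedge e_j$ with $j\neq\pm i$, apart from the following:
\begin{align*}
x_{2\e_i}(t):&\quad e_{-i}\wedge e_j\mapsto e_{-i}\wedge e_j+t\,e_i\wedge e_j,\\
x_{\e_i-\e_j}(t):&\quad e_{-i}\wedge e_j\mapsto e_{-i}\wedge e_j+t\,\omega+t^2\,e_i\wedge e_{-j}.
\end{align*}
Since $V_0\subseteq K_0$, the first line shows that $U_{\e_i}\subseteq H_2$. Since $K_0V''\subseteq V''$ and $kK^2\subseteq K_0$, the second shows that $H_2\cap x_a(\ul K)=x_a(\ul{V''})$ for $a$ short. So $H:=H_1\cap H_2$ satisfies (i).

For (ii), let $(1,v)\in H_1(k_s)$. Write an entry of $v$ as $\sum b_l\otimes u_l$, with $u_l\in V$ and with the $b_l\in k_s$ linearly independent over $k$. Its square $\sum b_l^2\otimes u_l^2$ lies in $k_s\otimes_kV'$. The $b_l^2$ are again linearly independent, because $k_s/k$ is separable. Thus each $u_l^2$ lies in $V^{(2)}\cap V'=0$, and $v=0$.
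\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i). By (S1), $X$ is smooth and connected. As the datum is normalised, $G$ contains the root groups of $L$, hence $L$ and $D$. The generators of $X$ lie in $H$, so $X\subseteq H$ and
\[U_a\subseteq X\cap\PP_{(a)}\subseteq H\cap\PP_{(a)}=U_a.\]
Thus $X_{(a)}=U_a$. Also $Z_X(D)=X\cap C$, and $D$ is a maximal torus of $C$. The remaining claims follow from (S3).

(ii). Let $\psi:X_K\to L_K$ be the homomorphism corresponding to $\pi|_X$. By (S2) it is the identity on $L_K$ and has unipotent kernel. So $X_K=\ker\psi\rtimes L_K$, which forces $\ker\psi$ to be smooth and connected. Hence $(\ker\psi)_{\bar k}=\RR_u(X_{\bar k})$, the group $L$ is a Levi subgroup, and the minimal field of definition $F$ lies in $K$. (This splitting argument comes from the proof of \cite[Thm.~9.8.1]{CGP15}; see also \cite[Lem.~3.10]{BRSS24}.)

The decomposition of $X_K$, and with it $\psi$, is defined over $F$. So $\pi(X(k))\subseteq L(F)$. Applying this to the groups $U_a(k)$ gives $V_0\subseteq F$, and $V''\subseteq F$ if $n\geq2$. By Definition \ref{data}, $F=K$.

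(iii). Let $N\neq1$ be a smooth connected normal subgroup of $X_{k_s}$. Then $N(k_s)\neq1$, so $\psi(N_{\bar k})\neq1$ by Lemma \ref{key}(ii). This image is smooth, connected and normal in the simple group $L_{\bar k}$, so
\begin{equation}\label{onto}\psi(N_{\bar k})=L_{\bar k}.\end{equation}
In particular $N$ is not unipotent, and $X$ is pseudo-reductive. The proof of (ii) shows that $i_X=\pi|_X$. Since $\pi$ has trivial kernel on $C$, the group $X$ is of minimal type.

(iv). Take $X=G$ and $N$ as above. By \eqref{onto}, $N_{\bar k}$ contains a maximal torus of $G_{\bar k}$, and being normal it contains them all. So $N$ contains $D_{k_s}$. As $D$ acts linearly on the vector group $U_a$ with non-zero weights, we have $[D,U_a]=U_a$. Hence $N$ contains every $(U_a)_{k_s}$, and $N=G_{k_s}$. So $G$ is absolutely pseudo-simple, and in particular perfect. If $V''=K$, then $C$ normalises each $U_a=\wG_{(a)}$ and hence $G$. Thus $\wG/G$ is commutative and $G=\D(\wG)$.
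\end{proof}

We now compare our groups with those of \cite{BRSS24}, where the data need not be normalised. Only the definitions in that paper are used.

\begin{lemma}\label{same}
For any datum, the group of \cite[Defn.~3.3]{BRSS24} (if $V''=K$) or of \cite[Prop.~3.12]{BRSS24} (if $V''\neq K$) is isomorphic to the group $\wG$ or $G$, respectively, of a normalised rescaling of the datum.
\end{lemma}

\begin{proof}
Let $b_j=\e_j-\e_{j+1}$ for $j<n$ and $b_n=2\e_n$. Put $s_j(t)=x_{b_j}(t)x_{-b_j}(t^{-1})x_{b_j}(t)$. In our notation the two groups are
\begin{gather*}
\bigl\langle x_{b_1}(\ul K),\ y_n(\ul V\times\ul{V'}),\ C,\ s_1(1),\dots,s_n(1)\bigr\rangle,\\
\bigl\langle x_{b_1}(\ul{V''}),\ y_2(\ul V\times\ul{V'}),\ s_1(\mu),\ s_2(\nu)\bigr\rangle,
\end{gather*}
where $0\neq\mu\in V''$ and $0\neq\nu\in V'$, and $x_{b_1}(\ul K)$ is omitted if $n=1$. As in \cite[Lem.~3.9]{BRSS24}, conjugate these matrix groups by the element $d\in D(K(\sqrt\nu))$ with $b_j(d)=\mu^{-1}$ for $j<n$ and $\e_n(d)=\nu^{-1/2}$. This replaces $(V^{(2)},V',V'')$ by the normalised triple $(\nu^{-1}V^{(2)},\nu^{-1}V',\mu^{-1}V'')$. In the first case it fixes $C$ and multiplies each $s_j(1)$ by an element of $C(k)$; in the second it sends $s_1(\mu),s_2(\nu)$ to $s_1(1),s_2(1)$. The $s_j(1)$ are permutation matrices in $L(k)\subseteq G(k)$, and they generate a group that permutes transitively the $U_a$ of each root length. So we obtain $\wG$ and $G$.
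\end{proof}

\begin{remark}
When $V''=K$ the equations cut out $\wG$ exactly:
\[\wG(A)=\bigl\{(g,v)\in\PP(A)\ \big|\ q(ge_j)+v_j^2\in A\otimes_kV'\text{ for all }j\bigr\}.\]
Indeed, $c:L\to\mathbb A^{2n}$ has surjective differential at $1$ because $c(x_{2\e_i}(t))=tf_{-i}$, and so everywhere by the formula for $c(gh)$. Thus $c$ is smooth; it is the familiar quotient map $\Sp_{2n}\to\Sp_{2n}/\mathrm{O}_{2n}$. Now $H$ is the base change of the smooth map $\R_{K/k}(c_K)$ along $\ul V^{2n}\times\ul{V'}^{\,2n}\to\ul K^{2n}$, $(v,t)\mapsto v^{(2)}+t$. So $H$ is smooth, and $H^0=\wG$ by (S3). By conjugacy of maximal tori, each component of $H_{\bar k}$ meets the normaliser of $D$. Every automorphism of $\Phi$ lies in the Weyl group, so the $\bar k$-points of this normaliser lie in $L(\bar k)C(\bar k)$. Hence $H=\wG$. In particular, $\pi$ identifies $\wG(k)$ with Bak's group $\Sp_{2n}(K,V_0)$.
\end{remark}

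\section{Completeness of the list}\label{converse}

\begin{theorem}
Let $X$ be a pseudo-split absolutely pseudo-simple $k$-group of minimal type with root system $BC_n$. Then $X$ is isomorphic to the group $G$ of some normalised datum of rank $n$.
\end{theorem}

As in \cite[Ch.~9]{CGP15}, we read off the datum from the root groups. We then use the graph argument of Steinberg \cite{Ste99}. Let $D$ be a split maximal torus of $X$. Three further general results are needed.
\begin{itemize}
\item[(S4)] The field $k$ is imperfect of characteristic $2$, and $D$ lies in a Levi subgroup $L\cong\Sp_{2n}$ of $X$ whose roots are the non-multipliable roots of $X$ \cite[Thms.~2.3.10, 3.4.6]{CGP15}.
\item[(S5)] If $D$ acts on a smooth connected commutative $k$-group $U$ killed by $2$, with no zero weight on $\Lie(U)$, then $U\cong\ul{\Lie(U)}$ equivariantly \cite[Thm.~B.4.3]{CGP15}.
\item[(S6)] Let $\lambda$ be a cocharacter of $D$ orthogonal to no root, and $U^\pm$ the subgroups of $X$ contracted to $1$ by $\pm\lambda$. Then multiplication $U^-\times Z_X(D)\times U^+\to X$ is an open immersion \cite[Prop.~2.1.8]{CGP15}. Its image is the \emph{open cell}.
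\end{itemize}

\begin{proof}
Let $K$ be the minimal field of definition of $\RR_u(X_{\bar k})$. We use the notation of \S\ref{ambient} for $L$, and identify $X_K^{\mathrm{red}}$ with $L_K$, so that $i_X:X\to\LL$ is the identity on $L$. The root groups of $X$ generate a subgroup normalised by $Z_X(D)$. It is normal by (S3), and so equals $X$.

\emph{Step 1: $i_X$ is injective on $X(k_s)$.} The closure of $(\ker i_X)(k_s)$ in $X_{k_s}$ is smooth, normal and unipotent. It is therefore \'etale, hence central, and hence trivial because $X$ is of minimal type.

\emph{Step 2: the root groups.} By Step 1, $X_{(a)}(k_s)$ embeds in $\ul K(k_s)$, so (S5) applies to $X_{(a)}$. An equivariant homomorphism from a vector group of weight $a$ to one of weight $ra$ is given by additive polynomials, homogeneous of degree $r$; in particular it is zero if $r=1/2$. It follows that $i_X$ identifies a short root group $X_{(a)}$ with $x_a(\ul{V''})$, and that
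\[X_{(\e_j)}\cong\Ga^m\times\ul{V'},\qquad i_X(s,t)=x_{2\e_j}\Bigl(\sum_{l=1}^m\alpha_ls_l^2+t\Bigr).\]
Here $V'$ and $V''$ are $k$-subspaces of $K$, we have $m\geq1$, and by Step 1 the $\alpha_l\in K$ are $k^2$-independent modulo $V'$. Conjugating by the permutation matrices in $L(k)$, we may use the same $V'$, $V''$ and $\alpha_l$ for all roots. Since $L\subseteq X$, we have $1\in V'$ and $1\in V''$. (If $n=1$, ignore $V''$ for now.) Put $V_0=V'\oplus\bigoplus_lk^2\alpha_l$ and $K_0=k(V_0)$. If $F=k(V_0,V'')$, then $i_X$ maps each root group, hence $X$, into $\R_{F/k}(L_F)$. So $X_K\to L_K$ is defined over $F$, and $K=k(V_0,V'')$.

\emph{Step 3: the datum.} For a root $b$ of $L$, let $V_b$ be $V''$ or $V_0$ according as $b$ is short or long. Let $a,b$ be roots of $L$ with $r:=\langle a,b^\vee\rangle\in\{1,2\}$. We claim that for all $t\in V_b$,
\begin{equation}\label{stable}
t^rV_a\subseteq V_a,\qquad\text{and}\qquad t^rV'\subseteq V'\ \text{ if $a$ is long.}
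\end{equation}
Choose $\lambda$ in (S6) positive on $b$. Let $O$ be the open neighbourhood of $1$ in $X_{(b)}$ consisting of those $u$ for which $i_X(u)\neq x_b(1)$ and $ux_{-b}(1)$ is in the open cell. Let $u\in O(k)$, with $i_X(u)=x_b(t)$, and let $z$ be the $Z_X(D)$-component of $ux_{-b}(1)$. The identity
\[x_b(t)x_{-b}(1)=x_{-b}\bigl(\tfrac1{1+t}\bigr)\,b^\vee(1+t)\,x_b\bigl(\tfrac t{1+t}\bigr)\]
from $\SL_2$ shows that $i_X(z)=b^\vee(1+t)$. Conjugation by $z$ is a $D$-equivariant automorphism of $X_{(a)}$, so it preserves the factor $\ul{V'}$ when $a$ is long. It acts on $V_a$ as multiplication by $(1+t)^r=1+t^r$, which proves \eqref{stable} for this $t$. As $k$ is infinite, every $k$-point of the vector group $X_{(b)}$ is a sum of two points of $O(k)$. The claim follows since $t\mapsto t^r$ is additive.

Taking $a$ long and $r=2$, with $b$ long or short, shows that $V_0$ and $V'$ are $K^2$-spaces. If $n=1$, then $K_0=K$ and we put $V''=K$. If $n\geq2$, taking $a$ short and $b$ long shows that $V''$ is a $K_0$-space; it then contains $K_0$, so $k\langle V''\rangle=K$. If $n\geq3$, taking $a$ and $b$ short with $r=1$ shows that $V''$ is a ring, so $V''=K$. Choose a $K^2$-complement $V^{(2)}$ to $V'$ in $V_0$. Then $(K/k,V^{(2)},V',V'')$ is a normalised datum; let $G$ be its group.

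For $t_l\in V'$, the change of coordinates $t\mapsto t+\sum t_ls_l^2$ on $X_{(\e_j)}$ replaces $\alpha_l$ by $\alpha_l+t_l$. So we may assume that the $\alpha_l$ form a $k^2$-basis of $V^{(2)}$. Their square roots then form a $k$-basis of $V$. We thus have $D$-equivariant isomorphisms $\phi_a:U_a\to X_{(a)}$ with $i_X\circ\phi_a=\pi$, for all non-divisible $a$.

\emph{Step 4: the isomorphism.} Let $\Gamma\subseteq G\times X$ be generated by the diagonal copy of $D$ and the graphs of the $\phi_a$. It is smooth and connected, lies in $G\times_\LL X$, and maps onto both $G$ and $X$. By Lemma \ref{key}(ii) and Step 1, both projections are injective on $\Gamma(k_s)$. For the same reason, the $k_s$-points of the smooth group $\Gamma_{(a)}\subseteq U_a\times X_{(a)}$ lie in the graph of $\phi_a$, so $\Gamma_{(a)}$ is that graph. Both projections have trivial kernel on $Z_\Gamma(D)$, because $G$ and $X$ are of minimal type. By (S3) they are therefore injective on every weight space of $\Lie(\Gamma)$. Their kernels are thus \'etale with no non-trivial $k_s$-points, hence trivial. So $G\cong\Gamma\cong X$.
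\end{proof}

{\footnotesize
\begin{thebibliography}{BRSS24}

\bibitem[Bak81]{Bak81}
A.~Bak, \emph{$K$-theory of forms}, Annals of Mathematics Studies, vol.~98, Princeton University Press, 1981.

\bibitem[BS15]{BS15}
A.~Bak and A.~Stepanov, \emph{Subring subgroups in symplectic groups in characteristic $2$}, arXiv:1512.02289 (2015).

\bibitem[BRSS24]{BRSS24}
M.~Bate, G.~R\"ohrle, D.~Sercombe and D.~I.~Stewart, \emph{A construction of pseudo-reductive groups with non-reduced root systems}, Transform. Groups (2024), doi:10.1007/s00031-024-09843-6; arXiv:2205.00800.

\bibitem[CGP15]{CGP15}
B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, 2nd ed., New Mathematical Monographs, vol.~26, Cambridge University Press, 2015.

\bibitem[Pet05]{Pet05}
V.~A.~Petrov, \emph{Odd unitary groups}, J. Math. Sci. (N.Y.) \textbf{130} (2005), no.~3, 4752--4766.

\bibitem[Ste99]{Ste99}
R.~Steinberg, \emph{The isomorphism and isogeny theorems for reductive algebraic groups}, J. Algebra \textbf{216} (1999), 366--383.

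\bibitem[Tit74]{Tit74}
J.~Tits, \emph{Buildings of spherical type and finite BN-pairs}, Lecture Notes in Mathematics, vol.~386, Springer, 1974.

\end{thebibliography}}

\end{document}
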